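\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Limits of Dirichlet-to-Neumann maps]{The closure of the set of Dirichlet-to-Neumann maps for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold of dimension at least three whose first real cohomology restricts to zero on the boundary. This paper determines which boundary operators are limits of Dirichlet-to-Neumann maps for differential forms on $M$. The limit is taken in all degrees at once and in the $C^\infty$ topology of Schwartz kernels, with the metric prescribed near the boundary. The only conditions are symmetry, positivity, the maximum principle for functions, and the requirement that the operator have no more Poincar\'e duality angles than the cohomology of $M$ allows.

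As a consequence, the Dirichlet-to-Neumann maps of two such manifolds have the same closure exactly when the manifolds have the same Betti numbers, the same image in the cohomology of the boundary and the same signature. So the stable form of Belishev and Sharafutdinov's question about cup products has a negative answer, and the formula for the mixed cup product conjectured by Shonkwiler fails in every dimension $n\ge3$. The main tool is a formula for the infimum, over all metrics, of the total energy of finitely many closed forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a compact, connected, oriented, smooth manifold with non-empty boundary $\Sigma$, where $n\ge3$, and let $i:\Sigma\to M$ be the inclusion. A Riemannian metric $g$ on $M$ has Dirichlet-to-Neumann maps $\Lambda^g_p:\Omega^p(\Sigma)\to\Omega^{n-p-1}(\Sigma)$ for $0\le p\le n-1$. They are the symmetric operators which compute the least energy of an extension:
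\[
E_p^g(\varphi):=\int_\Sigma\varphi\wedge\Lambda_p^g\varphi=\min\left\{\|d\omega\|_g^2: i^*\omega=\varphi\right\}.
\]
Belishev and Sharafutdinov \cite{BS} recovered the real cohomology groups of $M$ from $\Lambda^g$ by an explicit formula, and asked whether the cup product can be recovered too. Shonkwiler \cite{Sh} showed that the Hilbert transform $d\Lambda^{-1}$ gives the Poincar\'e duality angles of DeTurck and Gluck. He also found a formula for part of the mixed cup product and conjectured that it gives all of it.

The uniqueness side of this problem has since advanced a great deal. For analytic metrics see \cite{LU, JW}. For smooth metrics, the recent preprint \cite{OA} shows that $\Lambda_0^g$ alone determines $(M,g)$, and so in principle the cup product. Uniqueness leaves two questions open. Which operators occur as boundary data? And which features of $M$ can be read from the data in a way that survives a small error?

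For surfaces, the Dirichlet-to-Neumann maps were characterized by Henkin and Michel \cite{HM} and by Belishev and Korikov \cite{BK1}, using complex analysis. The conformal class depends continuously on the data when the genus is fixed \cite{BK2}, although the genus can drop in a limit \cite{Ko}. In higher dimensions little is known about the range, even for functions; see the discussion in \cite{CMMS}. The aim of this paper is to describe the closure of the range, and thereby to answer the second question.

Fix a reference metric $g_0$ and let $\cG$ be the set of smooth metrics on $M$ each of which agrees with $g_0$ on some neighborhood of $\Sigma$. The kernel of $\Lambda_p^g$ does not depend on the metric: it is
\[
K^p:=\{i^*\omega:\omega\in\Omega^p(M),\ d\omega=0\}.
\]
Call a collection $\Lambda=(\Lambda_0,\dots,\Lambda_{n-1})$ a \emph{candidate} if $\ker\Lambda_p=K^p$ and $\Lambda_p-\Lambda_p^{g_0}$ has a smooth Schwartz kernel for each $p$. Every $\Lambda^g$ with $g\in\cG$ is a candidate. Say that $\Lambda^j\to\Lambda$ \emph{smoothly} if the Schwartz kernel of $\Lambda^j-\Lambda$ tends to zero with all its derivatives. This implies norm convergence of the difference between any two Sobolev spaces.

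For a candidate, put $E_p(\varphi,\varphi')=\int_\Sigma\varphi\wedge\Lambda_p\varphi'$. When these forms are symmetric and non-negative, define for $p+q=n-2$
\[
G_p(\varphi):=E_p(\varphi)-\sup_{\psi\in\Omega^q(\Sigma)\setminus K^q}\frac{\left(\int_\Sigma d\varphi\wedge\psi\right)^2}{E_q(\psi)}.
\]
This is the quadratic form of the operator $\Lambda\pm d\Lambda^{-1}d$ of \cite{BS}. For a metric, its eigenvalues relative to $E_p$, apart from $0$ and $1$, are the squared sines of the Poincar\'e duality angles in degree $p+1$. Write $b_k(M)$ for the Betti numbers. When $4$ divides $n$, write $b^\pm(M)$ for the positive and negative indices of the intersection form.

\begin{mytheorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:H}
i^*:H^1(M;\R)\to H^1(\Sigma;\R)\ \text{ is zero.}
\end{equation}
A candidate $\Lambda$ is the smooth limit of a sequence $\Lambda^{g_j}$ with $g_j\in\cG$ if and only if the following hold.
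\begin{enumerate}
\item[(a)] Each $E_p$ is symmetric and non-negative.
\item[(b)] For $0\le p\le n-2$, the form $G_p$ is non-negative and has rank at most $b_{n-p-1}(M)$.
\item[(c)] If $n=2m$ with $m$ even, the Hilbert transform $d\Lambda_{m-1}^{-1}:K^m\to K^m$ has at most $b^+(M)$ eigenvalues in $(-1,0)$ and at most $b^-(M)$ in $(0,1)$, counted with multiplicity.
\item[(d)] $E_0(f,f')\le0$ whenever $f,f'\ge0$ have disjoint supports.
\end{enumerate}
Without \eqref{eq:H} the conditions are still necessary, and they give a sequence $g_j\in\cG$ with $\Lambda_p^{g_j}\to\Lambda_p$ smoothly for all $p\ne n-2$.
\end{mytheorem}

The hypothesis \eqref{eq:H} holds, for example, if $M$ is simply connected or if $M$ is any closed manifold with a ball removed. The theorem describes the closure and not the range itself, and the metrics $g_j$ satisfy no uniform bounds. Since the conditions mention very little about $M$, different manifolds can be compared.

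\begin{mytheorem}\label{thm:compare}
Let $M$ and $M'$ satisfy \eqref{eq:H} and have the same oriented boundary, with reference metrics that agree on a common collar.
\begin{enumerate}
\item Suppose $M$ and $M'$ have the same spaces $K^p$. Then every Dirichlet-to-Neumann map from $\cG(M')$ is a smooth limit of ones from $\cG(M)$ if and only if $b_k(M')\le b_k(M)$ for all $k$ and, when $4$ divides $n$, $b^\pm(M')\le b^\pm(M)$.
\item The two sets of Dirichlet-to-Neumann maps have the same closure if and only if $M$ and $M'$ have the same Betti numbers, the same image in $H^*(\Sigma;\R)$ and the same signature.
\end{enumerate}
\end{mytheorem}

In this sense the additive invariants found by Belishev and Sharafutdinov, together with the signature, are all the topology that is visible at finite precision without a priori bounds on the metric. The cup product is not among them.

\begin{mycorollary}\label{cor:cup}
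For $n\ge3$, let $M$ be the torus $T^n$ with a ball removed. Let $M'$ be the connected sum of products $S^k\times S^{n-k}$ with the same Betti numbers, also with a ball removed. The Dirichlet-to-Neumann map of any metric on either manifold is a smooth limit of Dirichlet-to-Neumann maps of the other. Hence no rule which decides from $\Lambda$ whether cup products of classes of degree one vanish is continuous at any of these maps. Moreover, the formula for the mixed cup product conjectured in \cite[Section 5.3]{Sh} fails for some metric on $M$ or $M'$.
\end{mycorollary}

The difficulty in Theorem~\ref{thm:main} is that a single metric must serve all degrees, including the middle degree, where rescaling has no effect. The following result deals with this. Here $\|I\|_1$ is the sum of the singular values of a matrix $I$.

\begin{mytheorem}\label{thm:trace}
Let $W^n$ be compact, connected and oriented, with or without boundary. Let $\xi_1,\dots,\xi_r$ be closed forms with degrees between $2$ and $n-2$. Put $I_{ij}=\int_W\xi_i\wedge\xi_j$ when the degrees are complementary and $I_{ij}=0$ otherwise. Then
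\[
\inf\ \sum_i\|\xi_i+du_i\|_g^2=\|I\|_1,
\]
where the infimum is over all metrics $g$ and all forms $u_i$ with compact support in the interior.
\end{mytheorem}

The closest earlier result to Theorem~\ref{thm:main} is that of Camar-Eddine and Seppecher \cite{CS}, who showed that scalar diffusion energies in dimension at least three are dense among Dirichlet forms. Their idea of producing nonlocal terms with thin wires is used here in degree one. Faraco, Kurylev and Ruiz \cite{FKR} observed, for functions, that control of the coefficients near the boundary improves weak convergence of Dirichlet-to-Neumann maps to norm convergence. For closed four-manifolds, Theorem~\ref{thm:trace} is essentially Scaduto's theorem \cite{Sc} that the period map has dense image, whose proof also rests on representing classes by disjoint connected submanifolds. None of these results, nor \cite{OA}, is assumed below.

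\subsection*{Organizational scheme}
Section~\ref{sec:prelim} translates boundary data into inner products on harmonic fields and shows that (a)--(d) are necessary. Section~\ref{sec:energy} proves Theorem~\ref{thm:trace}. Section~\ref{sec:nonlocal} realizes a candidate by a nonlocal substitute for a metric, and Section~\ref{sec:metrics} approximates that by Riemannian metrics. Theorem~\ref{thm:compare} and Corollary~\ref{cor:cup} are proved in Section~\ref{sec:topology}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic fields}
Norms and Hodge stars without a subscript refer to $g_0$. Let $\cH^k$ be the space of smooth, closed and co-closed $k$-forms on $M$. Let $\cH^k_N$, $\cH^k_D$ and $\cY^k$ be its subspaces of Neumann, Dirichlet and exact fields. The Friedrichs decompositions are
\[
\cH^k=\cY^k\oplus\cH^k_N=\star\cY^{n-k}\oplus\cH^k_D,
\]
with $\cH_N^k\cong H^k(M;\R)$ and $\cH^k_D\cong H^k(M,\Sigma;\R)$. The orthogonal projection $P$ onto harmonic fields commutes with $\star$ and is continuous on smooth forms. For these facts see \cite{Sch}.

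For $\varphi\in\Omega^{k-1}(\Sigma)$ let $h\varphi=d\omega$, where $\omega$ is an extension of least energy. Then $h$ maps onto $\cY^k$ with kernel $K^{k-1}$, and
\begin{equation}\label{eq:green}
\langle h\varphi,x\rangle=\int_\Sigma\varphi\wedge i^*\!\star x\qquad(x\in\cH^k).
\end{equation}
The spaces $K^{k-1}$ and $K^{n-k}$ are each other's annihilators under integration over $\Sigma$, and $\Lambda^{g_0}_{k-1}$ has image $K^{n-k}$ \cite{BS}.

Call an inner product on $\cH^k$ or $\cY^k$ \emph{regular} if it is given by an operator $1+R$, where $R$ acts on that space and has a smooth kernel on $M\times M$. Eigenvectors of $R$ with non-zero eigenvalue are smooth, so $1+R$ is positive and invertible on the $L^2$ completion. If $f$ is analytic near the spectrum and $f(0)=0$, then $f(R)=f'(0)R+Rf_1(R)R$ with $f_1(R)$ bounded. Hence $f(R)$ has a smooth kernel, which depends continuously on that of $R$. This applies to inverses, logarithms and exponentials.

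\begin{lemma}\label{lem:regular}
Under $h$, candidates satisfying (a) correspond to families of regular inner products on $\cY^1,\dots,\cY^n$. Smooth convergence of candidates corresponds to $C^\infty$ convergence of the kernels of the operators $R$.
\end{lemma}

\begin{proof}
The map $t:\cY^k\to K^{n-k}$, $ty=i^*\!\star y$, is a continuous bijection of Fr\'echet spaces, hence an isomorphism. A smooth kernel on $\Sigma\times\Sigma$ annihilates $K^{k-1}$ in both variables exactly when it lies in $K^{n-k}\widehat\otimes K^{n-k}$; note that $K^{n-k}$ is complemented by Hodge theory on $\Sigma$. Apply $t^{-1}\otimes t^{-1}$ to the kernel of $E_{k-1}-E^{g_0}_{k-1}$ and use \eqref{eq:green}.
\end{proof}

These inner products will be denoted by $E$. Write $I(x,y)=\int_Mx\wedge y$ and, for $1\le k\le n-1$, define
\begin{equation}\label{eq:F}
F(x):=\sup_{0\ne y\in\cY^{n-k}}\frac{I(x,y)^2}{E(y)}\qquad(x\in\cH^k).
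\end{equation}
Let $\pi$ be the orthogonal projection of $\cH^k$ onto $\star\cY^{n-k}$, and let $1+R'$ represent the inner product $E$ carried to that space by $\star$. Then $F(x)=\langle(1+R')^{-1}\pi x,\pi x\rangle$. So $F$ has null space $\cH^k_D$ and differs from $\|x\|^2$ by a form with smooth kernel. By Stokes' theorem,
\begin{equation}\label{eq:G}
G_{k-1}(\varphi)=E(h\varphi)-F(h\varphi).
\end{equation}

When $n=2m$, define $T:\cY^m\to\cY^m$ by $I(x,y)=E(x,Ty)$. With respect to $E$ this operator is symmetric for $m$ even and skew for $m$ odd, and $F(y)=E(Ty)$. Since $I(h\varphi',h\varphi)=\int_\Sigma\varphi'\wedge d\varphi$, the bijection $\cY^m\to K^m$ induced by $\Lambda_{m-1}$ conjugates $T$ to the Hilbert transform.

\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:necessary}
A candidate which is a smooth limit of maps $\Lambda^{g_j}$ satisfies (a)--(d).
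\end{proposition}

\begin{proof}
First consider a single metric, which may be taken as the reference metric. Then (a) is clear and (d) is the maximum principle. By \eqref{eq:G}, $G_{k-1}(\varphi)$ is the squared norm of the projection of $h\varphi$ to $\cH_D^k$. This space has dimension $b_{n-k}(M)$, which gives (b).

For (c), $T$ is now the compression of $\star$ to $\cY^m$. Let $y_j$ be orthonormal eigenvectors with eigenvalues $\lambda_j\in(-1,1)$. Then $\star y_j-\lambda_jy_j\in\cH^m_N$, so $z_j=y_j-\lambda_j\star y_j$ lies in $\cH_D^m$, and
\[
I(z_j,z_l)=-\lambda_j(1-\lambda_j^2)\,\delta_{jl}.
\]
The restriction of $I$ to $\cH^m_D$ is the intersection form of $M$, so (c) follows.

Conditions (a) and (d) pass to limits. By Lemma~\ref{lem:regular}, the forms $G_p$ converge and the operators $T$ converge in norm. Non-negativity and upper bounds on rank are preserved, so the limit satisfies (b). Its spectrum in $(-1,1)$ therefore consists of finitely many eigenvalues of finite multiplicity. Each is approached, with multiplicity, by eigenvalues along the sequence. This gives (c).
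\end{proof}

\subsection{Metrics with a common collar}

\begin{lemma}\label{lem:collar}
Suppose $(M',g)$ and $(M,g_0)$ have the same boundary and agree on a collar $U=\Sigma\times[0,t_0]$. Then for every $s$
\[
\left|E^g_p(\varphi)-E^{g_0}_p(\varphi)\right|\le C_s\|\varphi\|^2_{H^{-s}},
\]
with $C_s$ independent of $(M',g)$. Hence the kernels of the operators $\Lambda^g-\Lambda^{g_0}$ form a relatively compact subset of $C^\infty$.
\end{lemma}

\begin{proof}
Let $\omega\perp\cH^p_D$ solve $\Delta\omega=0$, $i^*\omega=\varphi$, $i^*\delta\omega=0$ for $g_0$, so that $d\omega=h\varphi$. The Green's operator of this elliptic problem has a smooth kernel off the diagonal. So $|\omega|+|d\omega|\le C\|\varphi\|_{H^{-s}}$ outside $\Sigma\times[0,t_0/2)$. Let $\chi$ be a cutoff which equals $1$ on $\Sigma\times[0,t_0/2]$ and is supported in $\Sigma\times[0,t_0)$. The extension $\chi\omega$ gives the upper bound for $E^g_p(\varphi)$.

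Let $\omega'$ be a minimizer for $g$. The closed form $\xi=d\omega'-d\omega$ on $U$ pulls back to zero on $\Sigma$. Integrating along the collar gives $\xi=du$ with $i^*u=0$ and $\|u\|_U\le C\|\xi\|_U$. Since $\langle d\omega,d(\chi u)\rangle=0$,
\[
|\langle d\omega,\xi\rangle_U|=|\langle d\omega,d((1-\chi)u)\rangle_U|\le C\|\varphi\|_{H^{-s}}\|\xi\|_U.
\]
Therefore $E^g_p(\varphi)\ge\|d\omega+\xi\|_U^2\ge E_p^{g_0}(\varphi)-C\|\varphi\|^2_{H^{-s}}$.
\end{proof}

\section{The least energy of a list of closed forms}\label{sec:energy}

In this section $W$ is as in Theorem~\ref{thm:trace}, with a reference metric $g_0$.

\subsection{Choosing the metric pointwise}
For a finite list $\xi=(\xi_i)$ of homogeneous exterior forms at a point, define its \emph{cost}
\[
e(\xi):=\inf_g\ \sum_i|\xi_i|_g^2\,\frac{d\!\vol_g}{d\!\vol_{g_0}},
\]
where $g$ ranges over inner products on the tangent space. The cost has three elementary properties.
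\begin{enumerate}
\item[(e1)] It is unchanged by an orthogonal substitution among members of the same degree. Also $e(\xi)\le\sum|\xi_i|^2$ and $e(\xi_1+\xi_2,\xi_3,\dots)\le2e(\xi_1,\xi_2,\xi_3,\dots)$. For complementary degrees, $|\xi_i\wedge\xi_j|\le e(\xi)$.
\item[(e2)] If all members of degree greater than $n/2$ vanish, then deleting the members of degree less than $n/2$ does not change the cost. To see this, multiply $g$ by a small constant.
\item[(e3)] If $\zeta,\zeta'$ are decomposable of degree $n/2$ and $\zeta\wedge\zeta'\ne0$, then $e(\zeta,\zeta')$ and $e(\zeta+\zeta')$ are at most $2|\zeta\wedge\zeta'|$. To see this, declare the factors of $\zeta$ and $\zeta'$ orthonormal. Scaling $\zeta'$ to zero gives $e(\zeta)=0$.
\end{enumerate}

\begin{lemma}\label{lem:pointwise}
Let $\xi$ be a list of continuous forms on $W$ and let $\eps>0$. There is a smooth metric $g$, equal to $g_0$ near $\partial W$, with $\sum\|\xi_i\|_g^2\le\int_We(\xi)+\eps$.
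\end{lemma}

\begin{proof}
Choose metrics $g_1,g_2,\dots$ whose values are dense at every point. The least of the first $N$ energy densities decreases to $e(\xi)$, so its integral is less than $\int e(\xi)+\eps/2$ for some $N$. Choose disjoint compact sets $C_1,\dots,C_N$ in the interior, of almost full total measure, such that $g_j$ attains this minimum on $C_j$. Join the $g_j$ on these sets to $g_0$ by convex combinations. The energy density of such combinations is bounded independently of the $C_j$, so the remaining set contributes as little as desired.
\end{proof}

The next lemma says that a large decomposable form interacts only with the forms of complementary degree.

\begin{lemma}\label{lem:large}
Given $r$, $C_0$ and $\eps>0$, there is a $C$ with the following property. If $\zeta$ is decomposable of degree $l$, where $1\le l\le n-1$, and $|\xi_1|,\dots,|\xi_r|\le C_0$, then
\[
e(\zeta,\xi)\le2\Big(\sum_{\deg\xi_i=n-l}|\zeta\wedge\xi_i|^2\Big)^{1/2}+\eps|\zeta|+C.
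\]
\end{lemma}

\begin{proof}
Write $\zeta=a\,dx_1\wedge\dots\wedge dx_l$ with $a\ge0$ in an orthonormal coframe. Let $b^2$ be the sum of the squared coefficients of $dx_{l+1}\wedge\dots\wedge dx_n$ in the $\xi_i$. For $s\ge1$ use the metric
\[
s^2(dx_1^2+\dots+dx_l^2)+s^{-2}(dx_{l+1}^2+\dots+dx_n^2).
\]
A monomial which contains $j$ of the first $l$ factors and omits $j'$ of the others has energy density $s^{n-2j-2j'}$. Hence
\[
e(\zeta,\xi)\le a^2s^{-n}+b^2s^n+rC_0^2s^{n-2}\le a^2s^{-n}+(b+\eps/2)^2s^n+C.
\]
Take $s^n=\max\{1,a/(b+\eps/2)\}$. This gives $e(\zeta,\xi)\le2ab+\eps a+C$.
\end{proof}

Let $t$ be the distance to $\partial W$. Lemma~\ref{lem:large} and (e1) give at once the cost of changing one form across a thin layer.

\begin{lemma}\label{lem:layer}
Let $u$ be a smooth form near $\partial W$ such that $dt\wedge u$ is decomposable of degree $l\le n-1$. For small $c$, let $\chi(t)$ increase from $0$ to $1$ across a layer $L_c$ of thickness $c$. Suppose the list $\xi^c$ on $L_c$ arises from a list $\bar\xi^c$, bounded uniformly in $c$, by adding $d\chi\wedge u$ to one member. Then
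\[
\limsup_{c\to0}\int_{L_c}e(\xi^c)\le4\limsup_{c\to0}\sum_{\deg\bar\xi^c_i=n-l}\int_{L_c}|d\chi\wedge u\wedge\bar\xi_i^c|.
\]
\end{lemma}

Indeed, $\int|d\chi\wedge u|$ stays bounded and the volume of $L_c$ tends to zero.

\subsection{Forms concentrated along submanifolds}
Let $\mathfrak b_\rho\ge0$ be a standard mollifier on $\R^l$ with support of radius $\rho$. Let $N$ be a compact, framed, immersed submanifold of codimension $l$, transverse to $\partial W$ and with boundary in $\partial W$. Choose normal coordinates $y\in\R^l$ on a tubular neighborhood. The Thom form $\tau_\rho(N)$ is the sum over the sheets of $N$ of the decomposable forms $\mathfrak b_\rho(y)\,dy$, where $dy=dy_1\wedge\dots\wedge dy_l$. It is closed. As $\rho\to0$ its $L^1$ norm stays bounded, the volume of its support tends to zero, and $\int_W\alpha\wedge\tau_\rho(N)\to\int_N\alpha$ for the induced orientation of $N$.

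Suppose $N$ is embedded, $a\in\R$, and $\xi$ is a fixed list of continuous forms. Let $\alpha$ be the vector whose entries are the members of $\xi$ of degree $\dim N$. Lemma~\ref{lem:large} gives
\begin{equation}\label{eq:tube}
\limsup_{\rho\to0}\int_{\operatorname{supp}\tau_\rho(N)}e\big(a\tau_\rho(N),\xi\big)\le2|a|\int_N|\alpha|.
\end{equation}
Here $|\alpha|$ is the Euclidean length of the pullback of $\alpha$ to $N$, a density on $N$.

\begin{lemma}\label{lem:straighten}
Suppose $N$ is embedded, connected and of positive dimension, and let $\eps>0$. By adding to $\alpha$ the differential of a form supported near $N$ and away from $\partial W$, it can be arranged that $\int_N|\alpha|\le|\int_N\alpha|+\eps$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff on $N$ which equals $1$ near $\partial N$ and satisfies $\int_N\chi|\alpha|\le\eps/2$. Let $\nu\ge0$ be a top-degree form of integral $1$ supported in the interior of $N$. Then $\alpha'=\chi\alpha+\big(\int_N(1-\chi)\alpha\big)\nu$ satisfies the estimate. The difference $\alpha'-\alpha$ has compact support in the interior of $N$ and has integral zero. Since $N$ is connected, it has a compactly supported primitive. Extend this primitive to $W$.
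\end{proof}

\subsection{The proof of Theorem~\ref{thm:trace}}
Suppose $\|\cdot\|_*$ is any Hilbert norm on forms in which different degrees are orthogonal and $|\int_Wx\wedge y|\le\|x\|_*\|y\|_*$. Since $\|I\|_1$ is the maximum of $\sum O_{ij}I_{ij}$ over orthogonal matrices $O$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lower}
\|I\|_1\le\sum_i\|\xi_i\|_*^2.
\end{equation}
The matrix $I$ is unchanged by adding the $du_i$, so this proves the lower bound in the theorem. The upper bound follows from Lemma~\ref{lem:pointwise} and the next proposition. The extra forms $\theta$ will be needed in Section~\ref{sec:metrics}.

\begin{proposition}\label{prop:trace}
Let $\xi$ be as in Theorem~\ref{thm:trace}, let $\theta$ be a list of smooth forms of degrees $0$ and $1$, and let $\eps>0$. There are $u_i$, compactly supported in the interior, such that $\int_We(\xi+du,\theta)\le\|I\|_1+\eps$.
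\end{proposition}

\begin{proof}
If $n=3$ the list $\xi$ is empty and (e2) applies, so let $n\ge4$.

{\bf Step 1: reduction to a ball.} Cover all but a small volume of $W$ by finitely many disjoint balls and join them by thin tubes. This gives a closed ball $B$ in the interior whose complement has arbitrarily small volume. The complement contributes arbitrarily little to the cost and to $I$, so it is enough to treat $W=B$. The interior of $B$ has no compactly supported cohomology below degree $n$. Hence any closed forms which agree with the $\xi_i$ near $\partial B$ are of the form $\xi_i+du_i$.

Make an orthogonal substitution in each degree, using the singular value decomposition, or the normal form of a symmetric or skew matrix in the middle degree. Afterwards each row and column of $I$ has at most one non-zero entry, so $\|I\|_1=\sum|I_{ij}|$.

{\bf Step 2: concentration.} Call $\xi_i$ \emph{high} if its degree is at least $n/2$, and \emph{low} otherwise. Writing a primitive in coordinates expresses each high form as a finite sum of \emph{pieces} $\Phi_a^*dy$, where $\Phi_a:B\to\R^l$ is smooth and $l$ is its degree. Number the pieces of all the high forms together by $a=1,2,\dots$.

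Fix a small mesh $\kappa>0$. Constants $C$ below do not depend on $\kappa$ or $\rho$. For $y_a\in[0,\kappa]^l$ and $\rho<\kappa/2$ put
\[
f_a(y)=\kappa^l\sum_{z\in\kappa\Z^l}\mathfrak b_\rho(y-y_a-z).
\]
This periodic function has mean $1$. The Green's operator of the flat torus gives a periodic $(l-1)$-form $v_a$ with $dv_a=(f_a-1)\,dy$, depending on $y_a$ by translation. The mean of $|v_a|$ is at most $C\kappa$, because the gradient of the Green's function is integrable. Set
\[
X(\rho)=\sum_a\int_{\partial B}|v_a\circ\Phi_a|\Big(1+\sum_{b\ne a}f_b\circ\Phi_b\Big).
\]
Choose the $y_a$ independently and uniformly. The expectation of $X(\rho)$ is then at most $C\kappa$. By Fatou's lemma the same holds for $\liminf_{j\to\infty}X(1/j)$.

By Sard's theorem, for almost all choices the finitely many non-empty fibers $\Phi_a^{-1}(y_a+z)$ are regular, and any two or three of them are transverse, both in $B$ and in $\partial B$. Their codimensions are at least $n/2$. So they are disjoint, except for interior double points between fibers of dimension $n/2$. Fix such a choice, and a sequence $\rho\to0$ along which $X(\rho)\le C\kappa$.

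For high $\xi_i$ of degree $l$, let $N_i$ be the framed immersed manifold formed by the fibers of its pieces. With $\Phi_a-y_a-z$ as normal coordinates,
\[
\kappa^l\tau_\rho(N_i)=\xi_i+\sum_ad(\Phi_a^*v_a),
\]
where the sum is over the pieces of $\xi_i$.

{\bf Step 3: matching at the boundary.} Let $\zeta$ be any list of closed forms on $B$ such that, near $\partial B$, $\zeta_i=\kappa^l\tau_\rho(N_i)$ for high $i$ and $\zeta_i=\xi_i$ for low $i$. Let $\chi_a(t)$ increase from $0$ to $1$ on $[ac,(a+1)c]$. On the collar $U_c$ which ends with the last of these layers, replace each high $\zeta_i$ by
\[
\xi_i+\sum_ad(\chi_a\Phi_a^*v_a).
\]
The resulting list $\xi^c$ is closed and agrees with $\xi$ near $\partial B$.

Apply Lemma~\ref{lem:layer} in the $a$th layer with $u=\Phi_a^*v_a$. This form is decomposable, since every $(l-1)$-form on $\R^l$ is. Its wedge product with $\Phi_a^*dy$ is zero. The other pieces are bounded by $C(1+f_b\circ\Phi_b)$ and the low forms are bounded by $C$. Therefore
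\[
\limsup_{c\to0}\int_{U_c}e(\xi^c,\theta)\le CX(\rho)\le C\kappa.
\]
Put $J_{ij}=\int_B\zeta_i\wedge\zeta_j$. The list $\xi^c$ has intersection matrix $I$, so the last inequality in (e1) gives $|J_{ij}-I_{ij}|\le C\kappa$. It is thus enough to find such lists $\zeta$ with
\begin{equation}\label{eq:goal}
\int_Be(\zeta,\theta)\le\sum_{i,j}|J_{ij}|+C\kappa+o(1)\qquad(\rho\to0).
\end{equation}

{\bf Step 4: surgery.} The $N_i$ have dimension and codimension at least $2$. They will be modified away from $\partial B$ by ambient surgeries on pairs of points, each of which replaces two discs by a thin tube along an arc. If such a surgery respects orientations, the framing extends over the tube. Indeed, the trace of the surgery is obtained up to homotopy by attaching a $1$-cell, and its normal bundle is oriented.

First join the components of each $N_i$ by tubes along arcs which avoid everything else. This can be done compatibly with orientations because the codimension is at least $2$. Each non-empty $N_i$ is now connected as an abstract manifold.

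Next suppose $n=2m$, and that two double points between $N_i$ and $N_j$ have opposite signs; the case $i=j$ is allowed. Join them by an arc in $N_j$ which avoids the other double points. Remove a disc from the other sheet at each end, and insert the normal sphere bundle of $N_j$ over the arc. This surgery respects orientations, removes both double points, creates no new ones and keeps $N_i$ connected. If $i=j$ and $m$ is odd, the sign of a double point changes with the order of its sheets, so any two can be removed. Continue until no pair can be removed.

For high $i$ let $\zeta_i=\kappa^l\tau_\rho(N_i)$ for the new $N_i$, keeping the old normal coordinates near $\partial B$. In the middle degree and for small $\rho$, the number $\kappa^{-n}J_{ij}$ is the signed count of double points if $i\ne j$. It is twice that count if $i=j$ and $m$ is even. So the number $D$ of remaining double points satisfies
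\begin{equation}\label{eq:double}
2\kappa^nD\le\sum_{\deg\xi_i=\deg\xi_j=n/2}|J_{ij}|+2r\kappa^n.
\end{equation}

{\bf Step 5: the cost.} If $\deg\xi_j>n/2$, then $N_j$ is embedded and disjoint from all the others. Apply Lemma~\ref{lem:straighten}, with error $\kappa$, to each such $N_j$ and the low forms of degree $\dim N_j$. This defines the low $\zeta_i$, independently of $\rho$. By \eqref{eq:tube}, the support of $\zeta_j$ contributes at most
\[
2\sum_i|J_{ij}|+C\kappa+o(1)=\sum_i\big(|J_{ij}|+|J_{ji}|\big)+C\kappa+o(1)
\]
to the cost. Off these supports, (e2) and (e3) show that the cost vanishes except near the double points, and that each double point contributes at most $2\kappa^n$. With \eqref{eq:double} this proves \eqref{eq:goal}. Choosing $\kappa$, then $\rho$, then $c$ small completes the proof.
\end{proof}

\section{Nonlocal metrics}\label{sec:nonlocal}

A \emph{nonlocal metric} is an operator $A=\exp S$ on the $L^2$ forms of $M$, where $S$ is self-adjoint, preserves degrees, has a smooth kernel and anticommutes with $\star$. Then $\star A=A^{-1}\star$, and consequently
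\begin{equation}\label{eq:CS}
\Big|\int x\wedge y\Big|\le\langle Ax,x\rangle^{1/2}\langle Ay,y\rangle^{1/2}.
\end{equation}
For $0\le p\le n-2$ define $\Lambda_p^A$ by its quadratic form
\[
E^A_p(\varphi)=\inf\{\langle A\,d\omega,d\omega\rangle:i^*\omega=\varphi\}.
\]
The remaining degree $p=n-1$ only records the volume and is treated in Section~\ref{sec:metrics}.

\subsection{Extending the boundary data}

\begin{proposition}\label{prop:extend}
If a candidate satisfies (a)--(c), there is a nonlocal metric with $S=PSP$ such that $\Lambda_p^A=\Lambda_p$ for $0\le p\le n-2$.
\end{proposition}

\begin{proof}
It suffices to extend $E$ to regular inner products $Q_k$ on $\cH^k$, for $1\le k\le n-1$, such that $Q_{n-k}$ is dual to $Q_k$ under $I$. Let $A$ represent the $Q_k$, and let it be the identity on the orthogonal complement and in degrees $0$ and $n$. Duality says that $\star A=A^{-1}\star$, so $S=\log A$ is as required. Also $E^A_p(\varphi)=Q_{p+1}(h\varphi)$, because $d\omega-h\varphi$ is orthogonal to all harmonic fields.

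{\bf The case $k<n/2$.} Let $b=\dim\cH^k_D$. By (b) and \eqref{eq:G}, $E-F=|\ell|^2$ on $\cY^k$ for a linear map $\ell:\cY^k\to\R^b$. Its components are inner products with smooth fields. On $\cY^k\cap\cH_D^k$ the form $F$ vanishes, so $\ell$ is injective there. Hence $\ell$ extends to a linear map on $\cH^k$ which is bijective on $\cH_D^k$. Since $\cH^k=\cY^k\oplus\cH^k_N$, its components are still given by smooth fields.

Put $Q_k=F+|\ell|^2$. This is a regular inner product extending $E$, and its minimum on $x+\cH_D^k$ is $F(x)$. Let $Q_{n-k}$ be its dual. For $y\in\cY^{n-k}$ the functional $I(\cdot,y)$ vanishes on $\cH^k_D$. So $Q_{n-k}(y)=\sup_xI(x,y)^2/F(x)$, which equals $E(y)$ by \eqref{eq:F}.

{\bf The case $k=m=n/2$.} Call an inner product $Q$ \emph{compatible} if $I(x,y)=Q(x,Jy)$ for a bijective $Q$-isometry $J$. Such an inner product is its own dual. Every finite-dimensional space with a nondegenerate symmetric or skew form has one.

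Take adjoints with respect to $E$. By (b), $1-T^*T$ is non-negative and its range $V$ has dimension at most $\dim\cH_D^m$. There is a splitting, orthogonal for both $E$ and $I$,
\[
\cY^m=\cY_1\oplus V,\qquad V=V_0\oplus V_1.
\]
Here $T$ is a bijective isometry of $\cY_1$, the space $V_0=\ker T$ equals $\cY^m\cap\cH^m_D$, and $I$ is nondegenerate on $V_1$.

Let $U$ be the annihilator of $\cY_1$ in $\cH^m$ under $I$. For $x\in\cH^m$, the functional $I(\cdot,x)$ on $\cY_1$ equals $E(\cdot,y)=I(\cdot,T^{-1}y)$ for a unique smooth $y\in\cY_1$. Hence $\cH^m=\cY_1\oplus U$, and $U$ is a finite-dimensional nondegenerate space containing $V$. The annihilator of $V$ in $U$ is the annihilator of $\cY^m$, namely $\cH^m_D$. Therefore $U$ is the $I$-orthogonal sum of $V_1$, a hyperbolic space with maximal isotropic subspace $V_0$, and a copy of $\cH_D^m/V_0$.

The last summand is the nondegenerate part of the intersection form of $M$. It contains a copy of $(V_1,-I)$. For $m$ odd this follows from $\dim V\le\dim\cH^m_D$, and for $m$ even it is condition (c). Thus $V$ lies in a nondegenerate subspace $U_0\subset U$ of dimension $2\dim V$, which has signature zero when $m$ is even.

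Give $V\oplus V$ the inner product $E\oplus E$, and consider the standard isometric dilation
\[
J=\begin{pmatrix}T&(-1)^mD\\ D&-T\end{pmatrix},\qquad D=(1-T^*T)^{1/2}.
\]
It is skew for $m$ odd, and symmetric with trace zero for $m$ even. The bilinear form it defines is therefore isomorphic to $I$ on $U_0$, and it agrees with $I$ on the first summand. By Witt's extension theorem the isomorphism can be chosen to be the identity on $V$. This gives a compatible inner product on $U_0$ extending $E|_V$.

Let $Q_m$ be the orthogonal sum of this inner product, any compatible one on the annihilator of $U_0$ in $U$, and $E$ on $\cY_1$. It is compatible and extends $E$. The functional $Q_m(\cdot,x)$ is given by a smooth field when $x\in U$ or $x\in\cY^m$, and hence when $x\in\cH^m_N$. Together with the regularity of $E$, this shows that $Q_m$ is regular.
\end{proof}

\subsection{Moving away from the boundary}
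Call a nonlocal metric \emph{interior} if $S$ has finite rank and its kernel has compact support in the interior of $M\times M$.

\begin{proposition}\label{prop:interior}
Let $A$ be a nonlocal metric with $S=PSP$. There are interior nonlocal metrics $A'$ for which $\Lambda_p^{A'}\to\Lambda_p^A$ smoothly for all $p\le n-2$. For each of them, the infimum defining $E_p^{A'}(\varphi)$ is attained at a smooth form $\alpha=d\omega$, and $\star A'\alpha$ is closed.
\end{proposition}

\begin{proof}
Approximate $S/2$ in $C^\infty$ by self-adjoint finite-rank operators $S_0=PS_0P$, and replace $S$ by $S_0-\star S_0\star^{-1}$. So it may be assumed that $S=\sum s_jx_j\otimes x_j$ with smooth harmonic fields $x_j$, where the terms come in pairs $(s,x)$ and $(-s,\star x)$.

For a harmonic field $x$, there are forms $z$ compactly supported in the interior with $z\to x$ in $L^2$ and $Pz\to x$ in $C^\infty$. The argument is that of Bell's lemma \cite{Be}. Solving for normal Taylor coefficients gives a smooth $w=O(t^2)$ such that $x-\Delta w$ vanishes to infinite order on $\Sigma$. Put $w_\eps=\chi(t/\eps)w$, where $\chi$ is a cutoff equal to $1$ near $0$. Then $\Delta w_\eps$ is uniformly bounded and tends to zero in $L^2$. By Green's formula $P\Delta w_\eps=0$. Finally, $x-\Delta w_\eps$ vanishes to infinite order on $\Sigma$, so it is a $C^\infty$ limit of compactly supported forms.

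Replace each $x_j$ by such a $z_j$, respecting the pairs. This gives an interior nonlocal metric
\[
A'=1+\sum a_{jl}\,z_j\otimes z_l,
\]
where the exponential series expresses the matrix $a$ as a continuous function of the Gram matrix of the $z_j$. Let $z_j'$ be the projection of $z_j$ to $\{du:i^*u=0\}$. It is smooth and tends to zero in $L^2$. Let $\Gamma$ be the Gram matrix of the $z_j'$, and put $v_j=\langle h\varphi,Pz_j\rangle$. Minimizing over $h\varphi+du$ gives
\begin{equation}\label{eq:finite}
\begin{aligned}
\alpha&=h\varphi-\sum_j\big(a(1+\Gamma a)^{-1}v\big)_j\,z_j',\\
E_p^{A'}(\varphi)&=E_p^{g_0}(\varphi)+v\cdot a(1+\Gamma a)^{-1}v.
\end{aligned}
\end{equation}
Since $\Gamma\to0$ and $Pz_j\to x_j$ in $C^\infty$, smooth convergence follows from \eqref{eq:green}. The Euler--Lagrange equation says that $\star A'\alpha$ is closed.
\end{proof}

\subsection{Keeping the maximum principle}\label{sub:max}
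For an energy on boundary functions, define $\Theta(x,y)$ off the diagonal by $E_0(f,f')=-\iint\Theta(x,y)f(x)f'(y)$ for disjoint supports. For a Riemannian metric, $\Theta$ is positive by Hopf's lemma. It is comparable to $\operatorname{dist}(x,y)^{-n}$, because the Dirichlet-to-Neumann map is a classical pseudodifferential operator with principal symbol $|\xi|$. These bounds are uniform under $C^\infty$-small changes of the metric. The energy is given by the Douglas formula \cite{Do}
\begin{equation}\label{eq:douglas}
E_0(f,f')=\iint\big(f(y)-f(x)\big)\big(f'(y)-f'(x)\big)\,d\mu,\qquad d\mu=\tfrac12\Theta\,dx\,dy.
\end{equation}
This formula persists when a symmetric smooth kernel annihilating constants is added.

Now let $\Lambda$ satisfy (a)--(d), and take $A$ from Proposition~\ref{prop:extend}. Replace $A$ in degree one by $(1-s)A+s$, and change it dually in degree $n-1$. As $s\to0$ the boundary data converge smoothly to those of $A$. For $s>0$, condition (d) shows that $\Theta$ is bounded below by a positive multiple of $\operatorname{dist}^{-n}$. This survives a sufficiently close approximation by Proposition~\ref{prop:interior}. Rename the resulting interior nonlocal metric $A$.

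Let $W=\{t\ge t_0\}$ be the complement of a thin collar, with $S$ supported in its interior. Define
\[
E^W(w)=\min\{\langle A\,du,du\rangle_W:u|_{\partial W}=w\}.
\]
Identify $W$ with $M$ by diffeomorphisms which fix the support of $S$ and tend to the identity as $t_0\to0$. By \eqref{eq:finite}, the kernel $\Theta$ of $E^W$ is the sum of a Riemannian kernel and a smooth one. The first is uniformly comparable to $\operatorname{dist}^{-n}$ and converges locally uniformly off the diagonal. The second converges uniformly. Both convergence statements follow from continuous dependence of the scalar Dirichlet problem on the metric. Hence, for all small $t_0$, \emph{the energy $E^W$ is given by \eqref{eq:douglas} with a positive measure $\mu$} on $\partial W\times\partial W$.

\section{Approximation by Riemannian metrics}\label{sec:metrics}

Fix $A$ and $W$ as at the end of Section~\ref{sub:max}.

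\begin{proposition}\label{prop:finite}
Let finitely many forms $\varphi$ on $\Sigma$ of degrees at most $n-2$ be given. If \eqref{eq:H} fails, suppose that none has degree $n-2$. Let $\eps>0$ and $V>\vol(M\setminus W)$. Then there is a smooth metric $g$ of volume $V$, equal to $g_0$ on $M\setminus W$, with $|E^g(\varphi)-E^A(\varphi)|<\eps$ for each given $\varphi$.
\end{proposition}

\subsection{Reduction to an estimate of the cost}
To each $\varphi$ attach the pair of closed forms $\alpha$ and $\beta=\star A\alpha$ from Proposition~\ref{prop:interior}. Call $(\alpha',\beta')$ a \emph{replacement} for this pair if both forms are closed, they agree with $\alpha$ and $\beta$ on $M\setminus W$, and $\alpha'$ has a primitive whose pullback to $\Sigma$ is $\varphi$. It will be shown that, for any $\eps'>0$, there are replacements with
\begin{equation}\label{eq:cost}
\int_We\big(1,\text{ all }\alpha',\text{ all }\beta'\big)\le2\sum_\varphi\int_W\alpha\wedge\beta+\eps'.
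\end{equation}
Here $1$ is the constant function, whose energy is the volume.

This implies the proposition, as follows. On a ball of small radius $s$ in $W$, each replacement form has a primitive of size $O(s)$. Cutting off these primitives makes all the $\alpha'$ and $\beta'$ vanish on a smaller ball, at an additional cost $O(s^n)$. Now choose $g$ by Lemma~\ref{lem:pointwise}. Since $\beta=\star\alpha$ off $W$,
\[
\vol_g(W)+\sum_\varphi\big(\|\alpha'\|_g^2+\|\beta'\|_g^2-2E^A(\varphi)\big)\le3\eps'.
\]
By Stokes' theorem, $\int_Md\omega\wedge\beta'=\int_\Sigma\varphi\wedge i^*\beta=E^A(\varphi)$ for every extension $\omega$ of $\varphi$. So each term in the sum is at least $(\|\alpha'\|_g-\|\beta'\|_g)^2$, and
\[
2E^A(\varphi)-\|\beta'\|_g^2\le E^g(\varphi)\le\|\alpha'\|_g^2.
\]
As $\eps'\to0$ both squared norms tend to $E^A(\varphi)$, hence so does $E^g(\varphi)$. Also $\vol_g(W)\to0$. Finally, enlarge $g$ inside the ball where the replacements vanish until the total volume is $V$. This does not affect their norms, so the bounds on $E^g(\varphi)$ still hold.

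\subsection{A network for the forms of degree one}
Consider the pairs which come from $\varphi$ of degree $0$ or $n-2$. Up to order and sign, each has the form $(\theta_i,\sigma_i)$, where $\theta_i$ is a closed $1$-form and $\sigma_i=\star A\theta_i$ is closed.

Under \eqref{eq:H}, there are closed $1$-forms $\eta=(\eta_1,\dots,\eta_b)$, compactly supported in the interior of $W$, which are dual to a basis of $H_1(W;\R)$ consisting of loops. Write $\theta_i=du_i+a_i\cdot\eta$ on $W$, with $a_i\in\R^b$. If \eqref{eq:H} fails, then all the $\theta_i$ are exact, and what follows is to be read with $b=0$.

Solving a Neumann problem gives a smooth $f:W\to\R^b$ such that the entries of $\nu=\eta-df$ are $A$-orthogonal to all exact forms on $W$. Put $w_i=u_i+a_i\cdot f$, so that $\theta_i=dw_i+a_i\cdot\nu$. Since $\sigma_i$ is closed, $w_i$ has least energy for its boundary values. The form $q(a)=\langle A(a\cdot\nu),a\cdot\nu\rangle_W$ is positive definite, so $q(a)=\sum_{s=1}^b(\lambda_s\cdot a)^2$ for some basis $\lambda_s$ of $\R^b$. Orthogonality gives, for functions $v$ and vectors $a$,
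\begin{equation}\label{eq:three}
\begin{gathered}
\int_W\theta_i\wedge\sigma_i=E^W(w_i)+q(a_i),\qquad\int_{\partial W}v\,\sigma_i=E^W(w_i,v),\\
\int_W(a\cdot\eta)\wedge\sigma_i=E^W(w_i,a\cdot f)+q(a_i,a).
\end{gathered}
\end{equation}

Let $\kappa>0$ be small. Remove a neighborhood of the diagonal from $\partial W\times\partial W$ and divide the rest into small connected cells $Z_e$. Choose points $(x_e,y_e)\in Z_e$ with all the $x_e$ and $y_e$ distinct, and write $v[e]=v(y_e)-v(x_e)$. Define the currents
\[
j_{ie}=\int_{Z_e}\big(w_i(y)-w_i(x)\big)\,d\mu.
\]
Below, omitting the index $i$ denotes the vector of all entries. The measure $\mu$ is positive and integrates $\operatorname{dist}^2$. So if first the neighborhood and then the cells are small enough,
\begin{equation}\label{eq:quad}
\sum_e|j_e|\,|w[e]|\le\sum_iE^W(w_i)+\kappa,\qquad\Big|\sum_ej_{ie}\,v[e]-E^W(w_i,v)\Big|\le\kappa\|dv\|_{L^\infty}
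\end{equation}
for all Lipschitz functions $v$ on $\partial W$.

Let $L$ be large. Choose arcs $\gamma_e$ from $x_e$ to $y_e$, and loops $\gamma_s$ in the interior, with
\[
\int_{\gamma_e}\eta=Lf[e]+O(1),\qquad\int_{\gamma_s}\eta=L\lambda_s+O(1).
\]
Since $n\ge3$, these curves can be taken embedded, disjoint and transverse to $\partial W$. Put $\theta_i'=du_i+L^{-1}a_i\cdot\eta$, which equals $\theta_i$ near $\partial W$. As $L\to\infty$,
\[
\int_{\gamma_e}\theta_i'\to w_i[e],\qquad\int_{\gamma_s}\theta_i'\to\lambda_s\cdot a_i.
\]
Define the currents $j_{is}$ in the loops by the $b$ linear equations
\begin{equation}\label{eq:loops}
\sum_ej_{ie}\int_{\gamma_e}\eta+\sum_sj_{is}\int_{\gamma_s}\eta=L\int_W\eta\wedge\sigma_i.
\end{equation}
Divide by $L$ and use \eqref{eq:three} and \eqref{eq:quad}. For $L$ large this shows that the solution is unique and $j_{is}=\lambda_s\cdot a_i+O(\kappa)$. Fix such an $L$, and apply Lemma~\ref{lem:straighten} to $\theta'$ along each curve. Summing over all arcs and loops $\gamma$ then gives
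\begin{equation}\label{eq:network}
\sum_\gamma|j_\gamma|\int_\gamma|\theta'|\le\sum_i\big(E^W(w_i)+q(a_i)\big)+C\kappa=\sum_i\int_W\theta_i\wedge\sigma_i+C\kappa,
\end{equation}
with $C$ independent of $\kappa$.

\subsection{Assembling the degrees}
Let $\xi$ be the list of all the remaining $\alpha$ and $\beta$. Their degrees lie between $2$ and $n-2$. For each pair, $\langle A\alpha,\alpha\rangle_W=\langle A\beta,\beta\rangle_W=\int_W\alpha\wedge\beta$. By \eqref{eq:CS} and \eqref{eq:lower}, the intersection matrix of $\xi$ on $W$ satisfies $\|I\|_1\le2\sum\int_W\alpha\wedge\beta$, summed over these pairs. Proposition~\ref{prop:trace} gives replacements $\xi'$ with
\begin{equation}\label{eq:middle}
\int_We(\xi',\theta',1)\le2\sum\int_W\alpha\wedge\beta+\kappa.
\end{equation}

It remains to replace the $\sigma_i$. Put $\sigma_i^\rho=\sum_\gamma j_{i\gamma}\tau_\rho(\gamma)$. Near a curve $\gamma$, an orthogonal substitution turns this list into the single form $|j_\gamma|\tau_\rho(\gamma)$. By \eqref{eq:tube} and \eqref{eq:network}, for small $\rho$ the addition of $\sigma^\rho$ to the list in \eqref{eq:middle} raises the total cost by at most $2\sum_i\int_W\theta_i\wedge\sigma_i+C\kappa$.

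Consider the pullback of $\sigma_i^\rho-\sigma_i$ to $\partial W$. By \eqref{eq:three} and \eqref{eq:quad}, for small $\rho$ its integral against a Lipschitz function $v$ is at most $2\kappa\|dv\|_{L^\infty}$. By Kantorovich--Rubinstein duality it has a smooth primitive $v_i$ with $\int_{\partial W}|v_i|\le3\kappa$. Extend $v_i$ to a primitive of $\sigma^\rho_i-\sigma_i$ on a collar of $\partial W$. Let $\sigma_i'$ be $\sigma_i+d(\chi_iv_i)$ on the collar and $\sigma_i^\rho$ further inside, where the $\chi_i$ increase from $0$ to $1$ across disjoint thin layers. Every $(n-1)$-form is decomposable, and the only forms of complementary degree in these layers are the original $\theta_i$. So Lemma~\ref{lem:layer} shows that thin enough layers cost at most $C\kappa$. This gives \eqref{eq:cost} for small $\kappa$.

The condition on primitives must still be checked. If $\varphi$ has degree $0$, then $\alpha=\theta_i$ and $a_i=0$, so $\theta_i'-\theta_i$ has a compactly supported primitive. If $\varphi$ has degree $n-2$, then $\sigma_i=\pm\alpha$ is exact, so $\int_W\eta\wedge\sigma_i=0$. By \eqref{eq:loops}, $\int_W\eta\wedge\sigma_i'=0$ as well. The compactly supported closed form $\sigma_i'-\sigma_i$ thus pairs to zero with $H^1(W;\R)$. By Poincar\'e duality it has a compactly supported primitive. This completes the proof of Proposition~\ref{prop:finite}. \qed

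\subsection{The proof of Theorem~\ref{thm:main}}
Necessity is Proposition~\ref{prop:necessary}. Conversely, let $\Lambda$ satisfy (a)--(d). The space $K^{n-1}$ consists of the forms of total integral zero, so $E_{n-1}(\varphi)=V^{-1}(\int_\Sigma\varphi)^2$ for some $V>0$. This equals $E^g_{n-1}(\varphi)$ for every metric of volume $V$.

Choose $A$ and $W$ as in Section~\ref{sub:max}, with $\vol(M\setminus W)<V$. In each degree under consideration, choose a sequence which is dense in $\Omega^p(\Sigma)$. Apply Proposition~\ref{prop:finite} to the first $j$ terms of these sequences with $\eps=1/j$. The resulting metrics $g_j$ agree with $g_0$ on the fixed collar $M\setminus W$. By Lemma~\ref{lem:collar}, the kernels of $\Lambda_p^{g_j}-\Lambda_p^{g_0}$ are relatively compact in $C^\infty$. Their only possible limit point is the kernel of $\Lambda^A_p-\Lambda_p^{g_0}$. So $\Lambda_p^{g_j}\to\Lambda_p^A$ smoothly. Since the $\Lambda_p^A$ can be taken arbitrarily close to the $\Lambda_p$, a diagonal sequence completes the proof. \qed

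\section{Consequences for the topology}\label{sec:topology}

\subsection{The proof of Theorem~\ref{thm:compare}}
Suppose the spaces $K^p$ agree. By Lemma~\ref{lem:collar}, a Dirichlet-to-Neumann map $\Lambda'$ from $\cG(M')$ is a candidate for $M$. It satisfies (a)--(d) with the invariants of $M'$. If these are at most the invariants of $M$, then Theorem~\ref{thm:main} shows that $\Lambda'$ is a limit of maps from $\cG(M)$.

Conversely, the bounds (b) and (c) are attained by every metric. Indeed, $\cH_N^k\cap\cH_D^k=0$ by unique continuation \cite[Theorem 3.4.4]{Sch}, so $\cY^k$ projects onto $\cH_D^k$ and $G_{k-1}$ has rank exactly $b_{n-k}$. When $4$ divides $n$, the number of non-zero eigenvalues of $T$ in $(-1,1)$ is therefore $\dim(\cH_D^m/V_0)=b^++b^-$. This forces equality in both parts of (c). Applying Proposition~\ref{prop:necessary} to $\Lambda'$ now gives the inequalities in (1).

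For (2), note that $K^p$ contains the exact forms, and its quotient by them is the image of $H^p(M;\R)$. Any limit of maps from $\cG(M)$ annihilates $K^p(M)$. So if the closures agree, then the spaces $K^p$ agree. Also $b^++b^-$ is $b_m$ minus the dimension of the image of $H^m(M;\R)$ in $H^m(\Sigma;\R)$. Thus (2) follows by applying (1) in both directions. \qed

\subsection{The proof of Corollary~\ref{cor:cup}}
The manifold $M'$ exists because the middle Betti number of an even-dimensional torus is even. Both manifolds have boundary $S^{n-1}$ and signature zero, and the collar of any metric on one extends to a metric on the other. So the first claim follows from Theorem~\ref{thm:compare}. Since $n\ge3$, products of classes of degree one vanish on $M'$, while they do not on $M$. This gives the second claim. The same distinction holds for the mixed product $H^1(M)\times H^1(M,\Sigma)\to H^2(M,\Sigma)$.

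Let $\alpha\in\cH_N^1$ and $\beta\in\cH_D^1$, and let $\zeta\in\cH_D^2$ represent their product. The conjecture in \cite{Sh} asserts that
\[
i^*\!\star\zeta=-\Lambda\big(\varphi\wedge\Lambda^{-1}\psi\big),\qquad\varphi=i^*\alpha,\quad\psi=i^*\!\star\beta.
\]
By \cite{BS}, the forms $\varphi$ and $\psi$ range over the images of the operator $\mathsf G=\Lambda\pm d\Lambda^{-1}d$ in degrees $n-2$ and $0$. If the conjecture held for all metrics on $M'$, each of them would satisfy
\[
\Lambda\big(\mathsf G\varphi_0\wedge\Lambda^{-1}\mathsf G\psi_0\big)=0\qquad\text{for all }\varphi_0\in\Omega^{n-2}(\Sigma),\ \psi_0\in\Omega^0(\Sigma).
\]
By Lemma~\ref{lem:regular}, this identity passes to smooth limits among candidates. It would therefore hold on $M$. The conjecture on $M$ would then give $i^*\!\star\zeta=0$, so $\zeta\in\cH^2_N\cap\cH^2_D=0$ for all $\alpha$ and $\beta$. This contradicts the existence of a non-zero product on $M$. \qed

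\end{document}
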